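# Stückelberg Holographic Superconductors with Weyl Corrections: Unbounded Critical Temperature, an Exact Tricritical Line and a Vanishing Gap Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the Stückelberg holographic superconductor with Weyl coupling $\gamma$ by exact variational methods on the whole allowed range $-1/16<\gamma<1/24$. We prove that the transition temperature increases strictly with $\gamma$, whatever the order of the transition. At the upper bound it diverges as $T_c^3\simeq\rho\ln^2(1-24\gamma)/(16\pi^3j)$, where $j$ is the first positive zero of $J_{-1/4}$. For the quartic model, a single threshold $c_*(\gamma)$ separates second order from first order transitions. Near the upper bound we determine it exactly: it is a tricritical line with exponent $\beta=1/4$, and it diverges as $\ln^2(1-24\gamma)$. The zero temperature gap does not depend on $\gamma$, so $\omega_g/T_c$ decreases strictly, passes below the BCS value and tends to zero.

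## I. Introduction

The AdS/CFT correspondence [1] turns questions about strongly coupled matter into classical problems in a curved spacetime. In the holographic superconductor [2], a black hole develops charged scalar hair at low temperature. The simplest models have a mean field transition and a gap ratio $\omega_g/T_c\approx8$ [3], compared with $3.5$ in BCS theory.

Franco, García-García and Rodríguez-Gómez replaced the minimal coupling by a Stückelberg function $\mathcal F(\Psi)=\Psi^2+c_\alpha\Psi^\alpha+c_4\Psi^4$ [4]. They found first order transitions, and second order transitions with exponent $\beta=1/(\alpha-2)$. Such models were studied further numerically, by expansion near the critical point and by approximate matching [5].

A second deformation couples the Maxwell field to the Weyl tensor, with a coupling restricted to $-1/16<\gamma<1/24$ [6]. Its effect on the superconductor was computed in Ref. [7]. Ma, Cao and Wu combined the two deformations [8]. At sampled couplings $\gamma\le0.04$ they found that $T_c$ rises with $\gamma$, that the transition changes order for $c_4$ between about $0.7$ and $1.3$, and that $\omega_g/T_c$ falls to about $6$.

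Later analytic work on these Weyl models uses trial functions or matching [9]. A matching formula for a related $RF^2$ model in four bulk dimensions has a singular $T_c$ [10]. Numerical studies of other higher derivative couplings have brought the gap ratio down toward the BCS value [11]. An exact global minimum theorem is available for the Abelian Higgs model [12], but it excludes first order transitions and so cannot cover general $\mathcal F$.

In this paper we compare the free energies of all homogeneous configurations, of any amplitude. This proves the trends in $T_c$ and $\omega_g/T_c$ for every allowed $\gamma$. It also solves the limit $\gamma\to1/24$, where the picture of Ref. [8] changes:

- $T_c/\rho^{1/3}$ is unbounded, with an explicit asymptotic law (Theorem 1).
- Every quartic model becomes second order, however large $c_4$ is. The change of order occurs on an exact tricritical line (Theorems 2 and 3).
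- $\omega_g/T_c$ has no positive lower bound (Theorem 5).

To our knowledge these three results are new. As in Ref. [8], we use the probe limit and the homogeneous ansatz, and we hold the charge density fixed.

Section II treats the free energy, the critical temperature and the order of the transition. Section III treats the conductivity, and Section IV contains our conclusions.

## II. The Stückelberg holographic superconductor with Weyl corrections

### A. The model and its free energy

We set $L=1$. The background is the planar AdS$_5$ black hole, with $f=1-r_H^4/r^4$ and $T=r_H/\pi$. The matter Lagrangian is

$$\mathcal L=\tfrac14F_{\mu\nu}F^{\mu\nu}-\gamma C^{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma}+\tfrac12(\partial\Psi)^2-\tfrac32\Psi^2+\tfrac12\mathcal F(\Psi)A_\mu A^\mu ,$$

$$\mathcal F=\Psi^2+c_\alpha|\Psi|^\alpha+c_4\Psi^4,\qquad 3\le\alpha<4 .$$

A term with $\alpha=4$ is absorbed into $c_4$. We assume that $\mathcal F>0$ for $\Psi\ne0$. For $\Psi=\Psi(r)$ and $A_t=\Phi(r)$ the field equations are [8]

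$$\partial_r(r^5f\partial_r\Psi)+3r^3\Psi+\frac{r\Phi^2\dot{\mathcal F}}{2f}=0,\qquad \partial_r(r^3h\,\partial_r\Phi)=\frac{r\mathcal F\Phi}{f},$$

where $\dot{\mathcal F}=d\mathcal F/d\Psi$, $h=1-g\,r_H^4/r^4$ and $g=24\gamma$.

Put $u=r_H^2/r^2$ and $\Psi=\sqrt u\,\chi$, and measure $\Phi$ in units of $r_H$. Then $f=1-u^2$, $h=1-gu^2$, and

$$-(f\chi')'+\frac\chi4=\frac{\Phi^2\dot{\mathcal F}}{8u^{3/2}f},\qquad (h\Phi')'=W\Phi,\qquad W=\frac{\mathcal F(\sqrt u\chi)}{4u^2f}.\tag{1}$$

The boundary conditions are regularity at $u=1$ together with

$$\chi(0)=0,\qquad\Phi(1)=0,\qquad\Phi'(0)=-q,\qquad q=\rho/(\pi T)^3 .$$

The condensate is $\langle\mathcal O_3\rangle=(\pi T)^3\chi'(0)$. In the normal state $\Phi=q\phi_0$, where

$$\phi_0(u)=\int_u^1\frac{du'}{h},\qquad \ell\equiv\phi_0(0)=\frac{\operatorname{artanh}\sqrt g}{\sqrt g}.$$

As $\gamma\to1/24$, we have $\ell=\frac12\ln\frac4{1-24\gamma}+o(1)$.

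The Euclidean action with the Legendre term for fixed charge gives the free energy density, in units of $(\pi T)^4$, as

$$E(\chi)+2q\Phi(0)-\int_0^1(h\Phi'^2+W\Phi^2)\,du,\qquad E(\chi)=\int_0^1\Big(f\chi'^2+\frac{\chi^2}4\Big)du .$$

Gauss's law maximizes this expression over $\Phi$. We eliminate $\Phi$, as is customary for Klein–Gordon–Maxwell systems [13]. Setting $\Phi=q\phi$ and subtracting the normal value $q^2\ell$ leaves

$$\mathcal G(\chi)=E(\chi)-q^2S(\chi),\qquad S(\chi)=\min_{\phi(1)=0}\int_0^1\big[h(\phi'-\phi_0')^2+W\phi^2\big]du .\tag{2}$$

An *equilibrium state* is a global minimizer of $\mathcal G$ among functions with $\chi(0)=0$ and $E<\infty$. We may take $\chi\ge0$.

With $x=\operatorname{artanh}u$, the Cauchy–Schwarz inequality gives

$$\chi^2\le x\,E(\chi).\tag{3}$$

The minimizer $\phi_\chi$ in (2) is nonnegative. It solves $(h\phi')'=W\phi$ with $\phi'(0)=-1$. Hence

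$$\Sigma\equiv1+h\phi_\chi'=\int_0^uW\phi_\chi\,du'\in[0,1],\qquad0<\phi_\chi\le\phi_0\ \text{ for }u<1 ,\tag{4}$$

and $S=\ell-\phi_\chi(0)<\ell$. For two potentials $W_1$ and $W_2$, testing each equation against the other solution gives

$$S_1-S_2=\int_0^1(W_1-W_2)\phi_1\phi_2\,du .\tag{5}$$

By (3), (5) and dominated convergence, $S$ is weakly continuous. It is also bounded, so equilibrium states exist for every $q$. By (5) they solve (1). The natural boundary condition $f\chi'\to0$ makes them regular at the horizon.

Next we normalize by the linear problem. Define

$$d\nu=\frac{\phi_0^2\,du}{4\ell uf},\qquad q_0^2=\min\frac{E}{\ell\int\chi^2d\nu},\qquad e=\frac{E}{q_0^2\ell},\qquad P=\frac S\ell<1 ,$$

so that $\mathcal G=q_0^2\ell\,[e-(q/q_0)^2P]$. By (3), the form $e$ has discrete spectrum $1=\lambda_1<\lambda_2<\cdots$ in $L^2(\nu)$. Its positive lowest mode $\chi_0$ is normalized by $\int\chi_0^2d\nu=e(\chi_0)=1$. This mode appears at the temperature $T_0=(\rho/q_0)^{1/3}/\pi$.

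Insert $\phi=\lambda\phi_0(1-\eta)$ into (2), with $\eta(0)=0$. The result is $P\le(1-\lambda)^2+\lambda^2J$, and minimizing over $\lambda$ gives

$$P\le\frac J{1+J},\qquad J=\frac1\ell\int_0^1h\big[(\phi_0\eta)'\big]^2du+\int\frac{\mathcal F}u(1-\eta)^2d\nu .\tag{6}$$

The choice $\eta=0$ shows that

$$P\le\int\frac{\mathcal F}{u}\,d\nu\le\int\chi^2d\nu+O(e^{3/2})\qquad(e\le1).\tag{7}$$

The true transition point is defined by

$$q_c^2=\inf_{\chi\neq0}E/S,\qquad T_c=(\rho/q_c)^{1/3}/\pi .$$

The normal state is an equilibrium state exactly when $T\ge T_c$. Equation (7) and $P<1$ give $q_c>0$. Testing with small multiples of $\chi_0$ gives $q_c\le q_0$.

**Lemma 1.** *(a) If $P>e$ for some $\chi$, then $T_c>T_0$ and the transition is first order. A nonzero equilibrium state coexists with the normal state at $T_c$, and the condensate jumps.*

*(b) If $P<e$ for all $\chi\ne0$, then $T_c=T_0$ and the transition is continuous. Write equilibrium states as $\chi=\varepsilon\hat\chi$ with $e(\hat\chi)=1$. As $T\uparrow T_c$, we have $\varepsilon\to0$, $\hat\chi\to\chi_0$ and $\chi'(0)/\varepsilon\to\chi_0'(0)>0$.*

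*Proof.* Weak limits of equilibrium states as $q\downarrow q_c$ are equilibrium states at $q_c$. Let $\Pi$ be the horizon-regular solution of $(f\Pi')'=\Pi/4$ with $\Pi(0)=1$. Then (1) gives

$$\chi'(0)=\int_0^1\Pi\,\frac{\Phi^2\dot{\mathcal F}}{8u^{3/2}f}\,du ,$$

and (3) lets us pass to limits in this formula.

(a) Here $q_c<q_0$. By (7) there is an $e_0>0$ such that $\mathcal G>0$ for $0<e\le e_0$, uniformly for $q$ near $q_c$. Equilibrium states just below $T_c$ therefore have $P\ge(q_0/q)^2e_0$, so their weak limits are nonzero. A nonzero solution has $\chi'(0)\neq0$, by uniqueness for the initial value problem.

(b) The only equilibrium state at $q_c=q_0$ is $\chi=0$. Hence $e\le(q/q_0)^2P\to0$. This inequality and (7) force $\int\hat\chi^2d\nu\to1$. Since $\lambda_2>1$, it follows that $\hat\chi\to\chi_0$ in the energy norm. The formula for $\chi'(0)$ gives the last claim. ∎

### B. The critical temperature

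**Theorem 1.** *For every $\mathcal F$ as above, $T_c/\rho^{1/3}$ is strictly increasing in $\gamma$. As $\gamma\to1/24$,*

$$T_c=\frac1\pi\Big(\frac{\rho\,\ell^2}{4j}\Big)^{1/3}\big[1+O(\ell^{-1})\big],\tag{8}$$

*where $j=2.00630\ldots$ is the first positive zero of $J_{-1/4}$.*

*Proof of monotonicity.* In terms of $\Sigma=1+h\phi'$, the functional minimized in (2) is

$$\int_0^1\frac{\Sigma^2}h\,du+\int_0^1W\Big(\int_u^1\frac{1-\Sigma}h\,du'\Big)^2du .$$

Let $g_1<g_2$, and use the minimizer for $g_2$ as a trial function for $g_1$. Since $0\le\Sigma\le1$, both terms decrease, the first strictly if $\chi\ne0$. Thus $S$ increases strictly with $g$ for each $\chi\neq0$.

If $q_c(g_1)<q_0(g_1)$, the infimum defining $q_c(g_1)$ is attained by Lemma 1, so $q_c(g_2)<q_c(g_1)$. Otherwise $q_c(g_2)\le q_0(g_2)<q_0(g_1)=q_c(g_1)$, because $\phi_0$ increases strictly with $g$.

*Proof of (8).* In the coordinate $x$,

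$$-\frac{d\phi_0}{dx}=\frac fh=\frac1{1+(1-g)\sinh^2x},\qquad (1-g)\exp(2\ell)\to4 .$$

The electric field in this coordinate is therefore almost constant up to $x=\ell$ and decays exponentially beyond it. Set

$$s=x/\ell,\qquad\chi=2\psi/\ell,\qquad p=\phi_0/\ell,\qquad k_\ell=q_0\ell^2/2 .$$

Then $u=\tanh\ell s$, and

$$e=\frac1{k_\ell^2}\int_0^\infty\Big(\psi_s^2+\frac{\ell^2\psi^2}{4\cosh^2\ell s}\Big)ds,\qquad\chi^2d\nu=\psi^2\,\frac{p^2}u\,ds .$$

Integrating $f/h$ from $0$ when $s<1$, and from infinity when $s>1$, gives

$$|p-(1-s)_+|\le C\ell^{-1}\exp(-2\ell|s-1|).\tag{9}$$

It follows that $\int s\,|p^2/u-(1-s)_+^2|\,ds=O(\ell^{-2})$.

The limiting eigenvalue problem has energy $\int\psi_s^2ds$ and weight $(1-s)_+^2$. Its modes are constant for $s\ge1$. With $t=1-s\in[0,1]$ they satisfy

$$\psi_{tt}+k^2t^2\psi=0,\qquad\psi_t|_{t=0}=0,\qquad\psi|_{t=1}=0 .\tag{10}$$

Thus $\psi\propto\sqrt t\,J_{-1/4}(kt^2/2)$, and $k$ is twice a zero of $J_{-1/4}$. From now on $k=2j$, $j_2$ is the second zero, and $\psi_0$ is the lowest mode with $\int_0^1t^2\psi_0^2dt=1$.

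Drop the positive $\cosh^{-2}$ term and use $\psi^2\le s\int\psi_s^2ds$. The min–max principle gives

$$k_\ell^2\ge k^2-O(\ell^{-2}),\qquad\lambda_2k_\ell^2\ge4j_2^2-O(\ell^{-2}).$$

Conversely, $\psi_0\le Cs$, so the $\cosh^{-2}$ term evaluated on $\psi_0$ is $O(\ell^{-1})$. Therefore

$$k_\ell=2j+O(\ell^{-1}),\qquad\liminf\lambda_2\ge(j_2/j)^2 .\tag{11}$$

This is (8) with $T_0$ in place of $T_c$.

For $e\le1$ we have $\Psi^2\le4k_\ell^2s/\ell^2$. Since $|\mathcal F/\Psi^2-1|\le C(|\Psi|+\Psi^2)$, the first inequality in (7) gives $P\le(1+C/\ell)e$. For $e\ge1$ we have $P<e$. Hence $q_c=q_0[1+O(\ell^{-1})]$. ∎

At $\gamma=0.04$ the length $\ell$ is only $2.34$. The leading term of (8) is then $0.28\rho^{1/3}$, against the numerical value $0.304\rho^{1/3}$ of Ref. [8].

### C. Phase transitions

The zero mode determines the functions

$$Q(u)=\int_0^u\frac{\chi_0^2\phi_0}{4u'f}\,du',\qquad\theta(u)=\frac1{\phi_0}\int_u^1\frac{Q-1}h\,du' ,$$

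and the numbers

$$v=\frac1\ell\int_0^1\frac{(Q-1)^2}h\,du,\qquad b_n=\int u^{n/2-1}\chi_0^n\,d\nu .$$

Integration by parts gives $\theta(0)=0$ and $v=\int\theta\chi_0^2d\nu$. Both $Q$ and $\theta$ are increasing.

Let $\chi=\varepsilon\hat\chi$ with $\varepsilon\to0$ and $\hat\chi\to\chi_0$. By (4), $\Sigma=\varepsilon^2Q+o(\varepsilon^2)$, and so

$$\phi_\chi/\phi_0=1-\varepsilon^2(1+\theta)+o(\varepsilon^2)$$

uniformly. For $\hat\chi=\chi_0$ the error is $O(\varepsilon^\alpha)$, or $O(\varepsilon^4)$ if $c_\alpha=0$. Equation (5) with $W_2=0$ then yields

$$P(\varepsilon\chi_0)=\varepsilon^2+c_\alpha b_\alpha\varepsilon^\alpha+(c_4b_4-1-v)\varepsilon^4+O(\varepsilon^{\alpha+2}).\tag{12}$$

The last error is $O(\varepsilon^6)$ if $c_\alpha=0$.

In the situation of Lemma 1(b), multiply the scalar equation (1) by $\chi_0$ and integrate. Using $(q_0/q)^2=(T/T_c)^6$, we obtain

$$1-(T/T_c)^6=\begin{cases}-\frac\alpha2c_\alpha b_\alpha\,\varepsilon^{\alpha-2}+o(\varepsilon^{\alpha-2}),&c_\alpha\ne0,\\[2pt] 2(1+v-c_4b_4)\,\varepsilon^2+o(\varepsilon^2),&c_\alpha=0.\end{cases}\tag{13}$$

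#### 1. The case $\mathcal F=\Psi^2+c_4\Psi^4$

Define

$$c_L(\gamma)=\frac{1+v}{b_4},\qquad c_-(\gamma)=\Big(q_0^4\ell^2\int ux^2d\nu\Big)^{-1}.$$

The Landau value $c_L$ is the coupling at which the quartic term in (12) changes sign.

**Theorem 2.** *For every allowed $\gamma$ there is a threshold $c_*(\gamma)$ with $0<c_-\le c_*\le c_L$. The transition is second order with $\beta=1/2$ for $0\le c_4<c_*$, and first order for $c_4>c_*$.*

*Proof.* By (5), $P(\chi)$ is continuous and strictly increasing in $c_4$ for each $\chi\ne0$. Let $c_*$ be the largest $c_4$ for which $P\le e$ for all $\chi$. Equation (12) gives $c_*\le c_L$.

With $\eta=0$ in (6), the bound (3) gives

$$J\le e+(c_4/c_-)\,e^2 .\tag{14}$$

For $0<e<1$, the inequality $J<e/(1-e)$ implies $P<e$. Hence $c_*\ge c_-$. Lemma 1 now gives the order of the transition, and (13) gives $\beta$. ∎

The Landau expansion alone cannot show that $c_*=c_L$, because a state of large amplitude might have lower free energy. We now exclude this near the upper bound.

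**Theorem 3.** *There is a $\gamma_0<1/24$ such that $c_*(\gamma)=c_L(\gamma)$ for $\gamma_0<\gamma<1/24$. On this line the transition is continuous, and $\langle\mathcal O_3\rangle/(T_c-T)^{1/4}$ stays between two positive constants as $T\uparrow T_c$. Moreover, as $\gamma\to1/24$,*

$$c_*(\gamma)=\Big(\frac\kappa4+o(1)\Big)\ell^2,\qquad\kappa=\frac{\int_0^1\big(\int_t^1t'\psi_0^2\,dt'\big)^2dt}{\int_0^1t^2\psi_0^4\,dt}\approx0.287 .\tag{15}$$

Changes of shape away from $\chi_0$ are controlled by the following lemma. Put $\tau=1/(\lambda_2-1)$.

**Lemma 2.** *Let $\hat\chi\ge0$, $e(\hat\chi)=1$ and $D=1-\int\hat\chi^2d\nu$. Then $e(\hat\chi-\chi_0)\le2(1+\tau)D$. For any function $w$ with $0\le w_-\le w\le w_+$,*

$$\int w\,(\hat\chi^2-\chi_0^2)\,d\nu\le\tau\big(\sqrt{w_+}-\sqrt{w_-}\big)^2 .$$

*Proof.* Write $\hat\chi=a\chi_0+\zeta$ with $\zeta\perp\chi_0$ and $0\le a\le1$. Norms are in $L^2(\nu)$. We have

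$$e(\zeta)=1-a^2,\qquad D=e(\zeta)-\|\zeta\|^2,\qquad \lambda_2\|\zeta\|^2\le e(\zeta).$$

Thus $\|\zeta\|^2\le\tau D$, and $e(\hat\chi-\chi_0)=2(1-a)\le2e(\zeta)\le2(1+\tau)D$.

Let $X_\pm$ be the integrals of the positive and negative parts of $\hat\chi^2-\chi_0^2$, so that $X_--X_+=D$. By Cauchy–Schwarz,

$$(X_++X_-)^2\le\|\hat\chi-\chi_0\|^2\|\hat\chi+\chi_0\|^2=D^2+4\|\zeta\|^2 .$$

Hence $X_+X_-\le\tau(X_--X_+)$. The integral in the lemma is at most $w_+X_+-w_-X_-$. If this quantity is positive, it is at most

$$\tau\,(w_+X_+-w_-X_-)\Big(\frac1{X_+}-\frac1{X_-}\Big)\le\tau\big(w_++w_--2\sqrt{w_+w_-}\big).\qquad∎$$

*Proof of Theorem 3.* Set $c_4=c_L$ and $Y=c_Lu\chi_0^2$, so that $\int Y\chi_0^2d\nu=1+v$. Every $o(1)$ in Steps 1–4 refers to $\ell\to\infty$ and is uniform in the configuration.

*Step 1: the limit.* By (9) and (11), the rescaled zero modes form a minimizing sequence for (10). They therefore converge to $\psi_0$ in the norm $(\int\psi_s^2ds)^{1/2}$, and their squares are bounded by $k_\ell^2s$.

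It follows that $Q=\int_0^s\psi^2(p/u)\,ds$ converges uniformly. The measure $du/(\ell h)=(f/h)\,ds$ converges to $ds$ on $[0,1]$. So $\theta$ converges pointwise for $s<1$, and then uniformly everywhere, since it is monotone and bounded by $\sup Q-1$.

In the limit, for $0\le t\le1$,

$$Q=\int_t^1t'\psi_0^2dt',\qquad\theta=\frac1t\int_0^t(Q-1)\,dt',\qquad1+v=\int_0^1Q^2dt,\qquad Y=\kappa\psi_0^2 .$$

The convergence of $Y$ is uniform on $s\le1$. We also obtain

$$\frac{4c_L}{\ell^2}\to\kappa=\frac{1+v}b,\qquad b\equiv\int_0^1t^2\psi_0^4dt,\qquad\frac{c_L}{c_-}\to\frac{\kappa k^4}{30}.\tag{16}$$

*Step 2: bounds on the limiting quantities.* In this step primes denote $d/dt$. Write $\psi_0=\sqrt N\,y$, where

$$y=\sum_{n\ge0}(-1)^na_nt^{4n},\qquad a_0=1,\qquad a_n=\frac{k^2a_{n-1}}{4n(4n-1)} .$$

With $k^2=16.101$, the coefficients $a_1,\dots,a_5$ are $1.34175$, $0.38577$, $0.047056$, $0.003157$ and $0.000134$. The alternating series gives $y'(1)=-2.7975$.

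Let $M_n=\int_0^1t^n\psi_0^2dt$. For a polynomial $B$, equation (10) implies

$$\big[B(\psi_0'^2+k^2t^2\psi_0^2)-B'\psi_0\psi_0'+\tfrac12B''\psi_0^2\big]'=\big(2k^2t^2B'+2k^2tB+\tfrac12B'''\big)\psi_0^2 .$$

Take $B=t,\,1,\,t^2,\,t^5,\,t^9$ in turn and use $M_2=1$. This gives $\psi_0'(1)^2=4k^2$ and

$$M_1=2,\qquad M_3=\frac23-\frac N{6k^2},\qquad M_6=\frac13-\frac5{2k^2},\qquad M_{10}=\frac15-\frac{63M_6}{5k^2}.$$

In particular $N/k^2=4/y'(1)^2$ lies between $0.5$ and $0.512$, and $N<8.24$. By Cauchy–Schwarz,

$$b\ge\frac{(M_2-2M_6+M_{10})^2}{\int_0^1t^2(1-t^4)^4dt}\ge\frac{0.7045^2}{0.09333}>5.31 .$$

Put $\xi=t\theta-t(1-t)$. Both $\xi$ and $\xi'$ vanish at the two endpoints, and $\xi''=2-t\psi_0^2$. Since $v=\int[(t\theta)']^2dt$,

$$v=\frac13+2\Big(M_2-M_3-\frac13\Big)+\int\xi'^2dt=\frac13+\frac N{3k^2}+\int\xi'^2dt .$$

Wirtinger's inequality for the periodic, mean zero function $\xi'$ gives

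$$\int\xi'^2dt\le\frac1{4\pi^2}\int\xi''^2dt=\frac{b-4}{4\pi^2}.$$

Consequently

$$v>\frac12,\qquad\kappa\le\frac1{4\pi^2}+\frac{\frac43+\frac{N}{3k^2}-\frac1{\pi^2}}{b}<0.29 .\tag{17}$$

Integrating the series term by term gives $b\approx5.36$, $v\approx0.54$ and the value of $\kappa$ quoted in (15). The proof uses only (17).

We also need pointwise bounds. From $Q(0)=2$, $\int_0^1Q\,dt=1$ and $\psi_0^2\le N$,

$$1-Nt^2/6\le\theta\le\min(1,\;1/t-1).\tag{18}$$

Since $b\le N$, we have $Y=\kappa Ny^2\ge(1+v)y^2$. Together with $y\ge1-a_1t^4$, this gives

$$Y>0.809\qquad\text{for }t\le2/3 .\tag{19}$$

Finally, $Z(z)=\sqrt z\,J_{-1/4}(z)$ solves $Z_{zz}+(1+\frac3{16z^2})Z=0$. Sturm comparison on $z\ge2$ gives $j_2-j>\pi/\sqrt{1+3/64}>3.07$. By (11), $\tau<0.19$ for large $\ell$.

*Step 3: large amplitudes.* For $e\ge1$ we have $P<e$. By (16) and (17), $c_L/c_-<2.6$ for large $\ell$. For $2/3\le e<1$, equation (14) then gives $J<e+3e^2\le e/(1-e)$. So $P<e$ in this range too.

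*Step 4: amplitudes $0<e\le2/3$.* Write $\chi=\sqrt e\,\hat\chi\ge0$ and $\hat Y=c_Lu\hat\chi^2$. Choose $\eta=e\theta$ in (6). Then $J=eI(\hat\chi)$, where

$$I(\hat\chi)=ev+\int\hat\chi^2(1+e\hat Y)(1-e\theta)^2d\nu .$$

We must show that $I<1/(1-e)$.

First take $\hat\chi=\chi_0$. Expanding,

$$I(\chi_0)=1+e-e^2\int\big[(2\theta-e\theta^2)Y-\theta^2\big]\chi_0^2\,d\nu .$$

In the limit $0\le\theta\le1$, and $\theta$ and $Y$ both increase with $s$. Chebyshev's integral inequality then gives $\int\theta Y\chi_0^2d\nu\ge v(1+v)$. The limit of the integral above is therefore at least $(2-e)v(1+v)-v\ge1-3e/4$. Hence

$$\frac1{1-e}-I(\chi_0)\ge e^2\Big(2+\frac e4+e^2-o(1)\Big).\tag{20}$$

For a general shape,

$$I(\hat\chi)-I(\chi_0)=\int w\,(\hat\chi^2-\chi_0^2)\,d\nu,\qquad w=(1-e\theta)^2\big[1+e(Y+\hat Y)\big],$$

and $\hat Y\le(\kappa k^2+o(1))s$. We bound $w$ on $s\le1$.

For the upper bound, $\sqrt w\le1+e[\frac12(Y+\hat Y)-\theta]$. By (17) and (18), the bracket is at most

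$$0.145\,[8.24+16.11(1-t)]-1+1.374\,t^2+o(1)<2.54 .$$

For the lower bound, if $t\ge2/3$ then $\sqrt w\ge1-e\theta\ge1-e(\frac12+o(1))$. If $t\le2/3$, then (18) and (19) give $\sqrt w\ge[1-e(1+o(1))]\sqrt{1+0.8e}$, and $\sqrt{1+0.8e}\ge1+0.4e-0.08e^2$. For large $\ell$ we conclude that

$$1-e\,(0.61+e/2)\le\sqrt w\le1+2.54\,e\qquad(s\le1).\tag{21}$$

On $s>1$ we replace $w$ by $1$, which also satisfies (21). In this region $|w-1|\le Ces$. The first part of Lemma 2 gives $|\hat\psi^2-\psi_\ell^2|\le Cs\sqrt D$, where $\hat\psi$ and $\psi_\ell$ are the rescaled $\hat\chi$ and $\chi_0$. By (9), the replacement costs at most

$$C\ell^{-3}e\sqrt D\le\delta\,(e^2+D),\qquad\delta=O(\ell^{-3}).$$

Since $D=-\int(\hat\chi^2-\chi_0^2)d\nu$, the term $\delta D$ is absorbed by lowering $w$ by $\delta$. The lower bound in (21) exceeds $0.37$, so this changes $\sqrt{w_+}-\sqrt{w_-}$ only by a factor $1+O(\delta)$. Lemma 2 now gives

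$$I(\hat\chi)-I(\chi_0)\le e^2\big[0.19\,(3.15+e/2)^2+o(1)\big].\tag{22}$$

The difference between the polynomials in (20) and (22) is

$$0.114725-0.3485\,e+0.9525\,e^2>0.082 .$$

For large $\ell$ we therefore have $J\le e/(1-e)-0.08e^3$. By (6),

$$e-P\ge0.08\,e^3(1-e)^2\qquad(0<e\le2/3).\tag{23}$$

Steps 3 and 4 show that $P<e$ for all $\chi\ne0$ at $c_4=c_L$. Thus $c_*=c_L$, the transition on this line is continuous, and (16) gives (15).

*Step 5: the exponent.* Fix $\gamma$ and put $\Delta=(q/q_0)^2-1$. Let $\mathcal G_{\min}$ be the equilibrium free energy in units of $q_0^2\ell$. At an equilibrium state,

$$\mathcal G_{\min}=(1+\Delta)(e-P)-\Delta e .$$

Since $\mathcal G_{\min}<0$ and $e\to0$, equation (23) gives $e\le C\Delta^{1/2}$.

Now use the trial state $\varepsilon\chi_0$, with $\varepsilon^2$ a small multiple of $\Delta^{1/2}$. Equation (12) gives $\mathcal G_{\min}\le-C'\Delta^{3/2}$ with $C'>0$. Since $\mathcal G_{\min}\ge-\Delta e$, it follows that $e\ge C'\Delta^{1/2}$. By Lemma 1(b), the condensate is comparable to $\sqrt e$, and hence to $(T_c-T)^{1/4}$. ∎

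Ref. [8] inferred from its samples that $c_4\gtrsim1.3$ gives a first order transition throughout the allowed range of $\gamma$. Theorem 3 shows that this fails near $\gamma=1/24$. Since $c_L$ is continuous in $\gamma$, every sufficiently large $c_4$ also has a Weyl coupling at which $\beta=1/4$. In this sense the Weyl coupling can change the critical exponent.

#### 2. The case $c_\alpha\ne0$

**Theorem 4.** *If $c_\alpha>0$, the transition is first order for all $\gamma$ and $c_4$. If $c_\alpha<0$ and $c_4\le c_*(\gamma)$, it is continuous, with $T_c=T_0$ and $\beta=1/(\alpha-2)$.*

*Proof.* For $c_\alpha>0$, equation (12) gives $P>e$ at small amplitude, so Lemma 1(a) applies. In the second case $\mathcal F<\Psi^2+c_*\Psi^4$ for $\Psi\ne0$. Then (5) gives $P<e$ for all $\chi\ne0$, and Lemma 1(b) and (13) apply. ∎

The exponent, and the local role of the sign of $c_\alpha$, are those found in Refs. [4, 5]. Theorem 4 adds that no first order transition pre-empts the continuous one. By (15), this holds for every fixed admissible $\mathcal F$ with $c_\alpha<0$ once $\gamma$ is close enough to $1/24$.

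## III. Electrical conductivity

In this section $c_\alpha\ge0$ and $c_4\ge0$. In Ref. [8] the gap is read from plots at $T/T_c\approx0.4$. We define it instead as the threshold for absorption in the zero temperature state, which we first obtain as a limit of equilibrium states.

Restore dimensions by setting $u=1/r^2$, $\chi=r\Psi$ and $U=(\pi T)^{-2}$. Then $f=1-u^2/U^2$ and $h=1-gu^2/U^2$. The free energy, with the normal contribution included, is

$$\mathcal G_U=\int_0^U\Big(f\chi'^2+\frac{\chi^2}{4U^2}\Big)du+\rho^2R_U,\qquad R_U=\max_{\phi(U)=0}\Big[2\phi(0)-\int_0^U(h\phi'^2+W\phi^2)\,du\Big].$$

Define $\mathcal G_\infty=\int_0^\infty\chi'^2du+\rho^2R_\infty$. Here $R_\infty$ is the corresponding supremum over compactly supported $\phi$, with $f=h=1$. This functional does not contain $\gamma$. We call its nonnegative minimizers *ground states*.

**Theorem 5.** *Every sequence of equilibrium states with $T\to0$ has a subsequence that converges locally uniformly to a ground state. Each ground state has a gap $\omega_g=\Omega\rho^{1/3}$, where $\Omega>0$ does not depend on $\gamma$ and is bounded by a constant depending only on $\mathcal F$. For each ground state, $\omega_g/T_c$ is strictly decreasing in $\gamma$, and*

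$$\frac{\omega_g}{T_c}=\pi\Omega\Big(\frac{4j}{\ell^2}\Big)^{1/3}\big[1+O(\ell^{-1})\big]\longrightarrow0\qquad(\gamma\to1/24).\tag{24}$$

*Proof.* Fix $\chi$ with $\mathcal G_\infty(\chi)<\infty$; an example is $\chi=\min(u,1)$. We first show that $\limsup\mathcal G_U(\chi)\le\mathcal G_\infty(\chi)$. Finite energy implies $\chi^2=o(u)$, so the first integral in $\mathcal G_U$ tends to $\int_0^\infty\chi'^2du$.

In $R_U$, discard the region $u>\Lambda$ and the horizon condition. This gives $\limsup R_U\le R^\Lambda$, where $R^\Lambda$ is the maximum over all $\phi$ on $[0,\Lambda]$ with $f=h=1$. As $\Lambda\to\infty$, the maximizers have a local weak limit $\phi$ of finite energy along a subsequence. Since $\phi^2=o(u)$, it can be cut off at vanishing cost. Hence $\lim R^\Lambda\le R_\infty$.

Equilibrium states thus have bounded energy. A subsequence converges weakly in $H^1_{\rm loc}$ and locally uniformly. The gradient term is lower semicontinuous along this subsequence. So is $R$, as one sees by testing with a fixed compactly supported $\phi$. The limit is therefore a ground state.

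A ground state is nonzero, since $R_\infty(0)=\infty$. It satisfies $\chi''=-\Phi^2\dot{\mathcal F}/(8u^{3/2})\le0$, so it is positive and nondecreasing. For $u\ge1$ we then have $W\ge\chi(1)^2/(4u)$, and $\Phi$ decays exponentially in $\sqrt u$. The same is true of $\chi''$. Consequently $\chi$ tends to a finite limit $\chi_\infty>0$.

At $T=0$ the Weyl tensor vanishes, and the equation for a perturbation $A_x$ of frequency $\omega$ is [8]

$$\partial_r^2A_x+\frac3r\partial_rA_x+\Big(\frac{\omega^2}{r^4}-\frac{\mathcal F}{r^2}\Big)A_x=0 .$$

Following Ref. [14], we put it in Schrödinger form. With $z=1/r$ and $A_x=\sqrt z\,a(z)$,

$$-a_{zz}+Va=\omega^2a,\qquad V=\frac3{4z^2}+\chi^2+c_\alpha z^{\alpha-2}\chi^\alpha+c_4z^2\chi^4 .\tag{25}$$

Let $\omega_g^2$ be the bottom of the spectrum. Then $\omega_g^2\ge\inf V>0$. For $0<\omega<\omega_g$ the solution that decays in the interior is real and has a nonzero boundary value, so $\operatorname{Re}\sigma=0$.

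Neither the set of ground states nor equation (25) involves $\gamma$. Scale invariance gives $\omega_g=\Omega\rho^{1/3}$. The bound $\chi^2\le u\min\mathcal G_\infty$ places $V$ below a fixed function, which bounds $\Omega$ uniformly over all ground states. Theorem 1 gives the remaining statements. ∎

Three consequences can be compared with the numerical results.

1. The dependence of the zero temperature ratio $\omega_g/T_c$ on the Weyl coupling comes entirely from $T_c$.

2. The ratio does not level off near $6$ or near $3.5$. It is smaller than any prescribed positive number for allowed $\gamma$ close enough to $1/24$.

3. If $c_\alpha>0$ or $c_4>0$, then $V\to\infty$ in the interior and the spectrum of (25) is discrete. The zero temperature conductivity then has infinitely many real poles. For $c_4>0$, min–max comparison with a radial oscillator gives $\omega_n^2\simeq4\sqrt{c_4}\,\chi_\infty^2\,n$ at large $n$. This suggests an origin for the additional spikes seen in Ref. [8] at larger $\alpha$ and $c_\alpha$.

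## IV. Conclusions and discussion

We have proved that the Weyl coupling raises the transition temperature of the Stückelberg holographic superconductor throughout its allowed range, and lowers the zero temperature gap ratio. Near $\gamma=1/24$ a long region of nearly constant electric field forms outside the horizon. Its length $\ell\simeq\frac12|\ln(1-24\gamma)|$ governs all three quantities studied here:

$$T_c\propto\ell^{2/3},\qquad c_*\propto\ell^2,\qquad\omega_g/T_c\propto\ell^{-2/3}.$$

The first two coefficients are determined by the Bessel function $J_{-1/4}$. In this regime the Landau criterion for the order of the transition is exact globally, and the boundary between the two orders is tricritical.

Some questions remain open. Our argument gives no explicit value for $\gamma_0$. For smaller $\gamma$ we have only $c_-\le c_*\le c_L$, and we have not proved that $c_*$ is monotone in $\gamma$. We have not addressed backreaction or competition with inhomogeneous states. Finally, the Weyl term is not a small correction near $\gamma=1/24$. Our results concern the model as defined, and further higher derivative terms could cut off the divergences.

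## References

[1] J. Maldacena, hep-th/9711200; S. S. Gubser, I. R. Klebanov and A. M. Polyakov, hep-th/9802109; E. Witten, hep-th/9802150.

[2] S. S. Gubser, arXiv:0801.2977; S. A. Hartnoll, C. P. Herzog and G. T. Horowitz, arXiv:0803.3295.

[3] G. T. Horowitz and M. M. Roberts, arXiv:0810.1077.

[4] S. Franco, A. M. García-García and D. Rodríguez-Gómez, arXiv:0906.1214 and arXiv:0911.1354.

[5] F. Aprile and J. G. Russo, arXiv:0912.0480; C. P. Herzog, arXiv:1003.3278; C.-M. Chen and M.-F. Wu, arXiv:1103.5130.

[6] A. Ritz and J. Ward, arXiv:0811.4195.

[7] J.-P. Wu, Y. Cao, X.-M. Kuang and W.-J. Li, arXiv:1010.1929.

[8] D.-Z. Ma, Y. Cao and J.-P. Wu, *The Stückelberg holographic superconductors with Weyl corrections*, arXiv:1201.2486.

[9] D. Momeni and M. R. Setare, arXiv:1106.0431; *Condensation of the scalar field with Stückelberg and Weyl corrections in the background of a planar AdS-Schwarzschild black hole*, arXiv:1209.3104; *Holographic superconductors with Weyl corrections via gauge/gravity duality*, arXiv:1307.8348.

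[10] Ö. Sert and M. Adak, arXiv:1301.3328.

[11] J.-P. Wu and P. Liu, arXiv:1710.07971; H.-L. Li, G. Fu, Y. Liu, J.-P. Wu and X. Zhang, arXiv:1910.07694; *Holographic p-wave superconductivity from higher derivative theory*, arXiv:2011.07330.

[12] S. Yu, arXiv:2610.40371.

[13] V. Benci and D. Fortunato, Rev. Math. Phys. **14** (2002) 409.

[14] G. T. Horowitz and M. M. Roberts, arXiv:0908.3677.
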